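\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{wells}{Theorem}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Prim}[1]{{\text{\rm CobPrim}\Sigma^{1_{#1}}}}
\newcommand{\Imm}{{\text{\rm Imm}}}
\newcommand{\Sig}[1]{{\Sigma^{1_{#1}}}}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title{Classifying spaces for projections of immersions:\\ a proof by one corrugation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short direct proof of the theorem of Sz\H{u}cs and Terpai that identifies the classifying space of projected immersions with Morin singularities of bounded order. All the unwanted singularities are removed at once, by adding one rapidly oscillating term to the equation of the immersed manifold.
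\end{abstract}

\section{Introduction}

Let $f:M^n\to P^{n+k}$ be a smooth map, $k\geq 0$. Near a point where $df$ has a one-dimensional kernel there are coordinates in which
\begin{equation}\label{eq:form}
f(w,t)=(w,\varphi(w,t)),\qquad w\in\R^{n-1},\quad t\in\R,\quad \varphi(w,t)\in\R^{k+1}.
\end{equation}

\begin{definition}
Such a point is a \emph{$\Sigma^{1_j,0}$-point} if at this point the map $(\partial_t\varphi,\dots,\partial_t^j\varphi)$ vanishes and is a submersion, while $\partial_t^{j+1}\varphi\neq0$.
\end{definition}

By Morin \cite{Morin} these are exactly the stable singularities of corank $1$, and the condition does not depend on the choice of the coordinates \eqref{eq:form}.

\begin{definition}
We call $f$ a \emph{$\Sig r$-map} if each of its singular points is a $\Sigma^{1_j,0}$-point for some $j\leq r$.\footnote{One may ask in addition that the images of the strata cross normally, so that $f$ is globally stable. The proof remains the same, with multijet transversality in place of jet transversality.} Together with a trivialization of the line bundle $\ker df$ over the singular set it is called a \emph{prim} $\Sig r$-map.
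\end{definition}

\begin{definition}
A \emph{lift} of a prim map $f$ is an immersion $g=(f,h):M\looparrowright P\times\R$ such that $dh$ is positive on the trivializing vectors.
\end{definition}

The lifts of $f$ form a nonempty convex set. For the purposes of cobordism a prim map is therefore the same as an immersion into $P\times\R$ followed by the projection $pr:P\times\R\to P$. The map is \emph{cooriented} or \emph{quaternionic} if the normal bundle $\nu_g$ of its lift is oriented or quaternionic, respectively.

Fix $k$ and one of the three kinds of maps: unoriented, cooriented or quaternionic. Let $\Prim r(P)$ be the set of prim $\Sig r$-maps of closed manifolds into $P$, up to cobordism by prim $\Sig r$-maps of compact manifolds into $P\times[0,1]$. Cobordisms are always products near their ends. Disjoint union gives an addition, and transverse pullback along proper maps makes $\Prim r(\cdot)$ a contravariant homotopy functor, see \cite{GT}. The \emph{classifying space} $\overline X_r$ is the space that represents this functor:
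$$
\Prim r(P)\cong[\dot P,\overline X_r]_*\quad\text{naturally in }P.
$$
Here $\dot P$ is the one-point compactification, so for compact $P$ the right-hand side is $[P,\overline X_r]$. We take $P$ without boundary. Nothing is lost by this, since compact manifolds with boundary and finite complexes are homotopy retracts of closed manifolds (double a regular neighbourhood).

Sz\H{u}cs and Terpai \cite{SzT} expressed $\overline X_r$ in terms of a single Thom space (Theorem \ref{thm:main} below), after treating cooriented maps of codimension $1$ in \cite{sing2}. They assign to a prim map a sequence of normal fields of its lift, a construction that goes back to \cite{Sz00}. That this assignment is an equivalence is shown by induction on $r$, comparing a cofibration of Thom spaces with the ``key fibration'' that relates $\overline X_{r-1}$ to $\overline X_r$. The existence of the key fibration is a substantial theorem of \cite{GT}, reproved more simply in \cite{Terpai}. The exposition in \cite[Section 3.3.3]{thesis} also relies on it; for applications see \cite{Csepai}. A different way to control the singularities of a projection is the compression theorem of Rourke and Sanderson \cite{RS}, which starts from a line field that already has the desired singularities.

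Here we invert the assignment of \cite{SzT} by an explicit formula. The key fibration, the induction on $r$ and the normal structures of the singularity strata are not needed, nor do we assume in advance that $\overline X_r$ exists. Besides transversality we use only the classical Pontryagin--Thom theorem for immersions, on which the earlier proof depends as well.

Adding a rapid oscillation is the basic device of Gromov's convex integration \cite{Gromov} and of Thurston's corrugations; for a version given by a local formula see \cite{Theilliere}. The closed curves that we oscillate along are familiar from the theory of nondegenerate curves \cite{Little,SaSh}. The analogue of the problem for functions of one variable without zeros of high multiplicity was studied, by other methods, by Arnold and Vassiliev, see \cite{Vassiliev}. No theorem from these works is used.

\section{The classifying space $\overline X_r$ of prim $\Sig r$-maps}

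{\bf Notation:} According to the kind of maps considered, $\gamma$ is the universal unoriented, oriented or quaternionic vector bundle of real rank $k+1$ (in the last case $4$ divides $k+1$). We write $m\gamma$ for the sum of $m$ copies of $\gamma$, and $\zeta_S$ for the pullback of $\gamma$ to the sphere bundle $S((r+1)\gamma)$. Thom spaces are denoted by $T$, the functor $\Omega^\infty S^\infty$ by $\Gamma$, and rational homotopy equivalence by $\cong_\Q$. Throughout, $k,r\geq0$ and $(k,r)\neq(0,0)$.

\begin{theorem}[{\cite[Theorem 1]{SzT}}]\label{thm:main}
$\overline X_r=\Omega\Gamma T\zeta_S$. That is, there is a natural additive bijection
$$
\Prim r(P)\cong[\dot P,\Omega\Gamma T\zeta_S]_*.
$$
\end{theorem}

The structure theorem of \cite{SzT} is a formal consequence.

\begin{theorem}[{\cite[Theorem 2]{SzT}}]\label{thm:structure}\leavevmode
\begin{enumerate}[a)]
\item Up to homotopy, $\overline X_r$ fibres over $\Omega\Gamma T\gamma$ with fibre $\Omega^2\Gamma T((r+2)\gamma)$.
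\item For cooriented maps and odd $k$ we have $\Omega\Gamma T\gamma\cong_\Q\overline X_r\times\Omega\Gamma T((r+2)\gamma)$.
\item For cooriented maps and even $k$ we have $\overline X_r\cong_\Q\Omega^2\Gamma T((r+2)\gamma)\times\Omega\Gamma T\gamma$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section \ref{section:proofs}.

\begin{remark}
The theory of \cite{GT} is set up for $k>0$, whereas the proof below also covers $k=0$, $r>0$ (compare \cite[Section 4]{Csepai}). The case $k=r=0$ has to be excluded: there the cobordisms are coverings, and $\Prim 0(\text{point})$ is not a group.
\end{remark}

\subsection{Geometric interpretation of Theorem \ref{thm:main}}

For a vector bundle $\xi$ and a manifold $Y$, let $\Imm^\xi(Y)$ be the set of cobordism classes of immersions $g$ of closed manifolds into $Y$ equipped with a fibrewise isomorphism $\nu_g\to\xi$.

\begin{wells}[Wells \cite{Wells}, Koschorke--Sanderson \cite{KS}]
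If $\xi$ has positive rank and $Y$ has no boundary, then there is a natural additive bijection
\begin{equation}\label{eq:wells}
\Imm^\xi(Y)\cong[\dot Y,\Gamma T\xi]_*.
\end{equation}
\end{wells}

From now on immersions into $P\times\R$, and their cobordisms, come with a fibrewise isomorphism $\nu_g\to\gamma$.

\begin{definition}
A \emph{marking} of such an immersion $g$ is a nowhere zero section $s=(s_1,\dots,s_{r+1})$ of $(r+1)\nu_g$.
\end{definition}

Lifting the map $\nu_g\to\gamma$ to $\zeta_S$ is the same as choosing a marking of unit length. Hence $\Imm^{\zeta_S}(P\times\R)$ is the cobordism group of marked immersions, and \eqref{eq:wells} gives
\begin{equation}\label{eq:marked}
\Imm^{\zeta_S}(P\times\R)\cong[S\dot P,\Gamma T\zeta_S]_*=[\dot P,\Omega\Gamma T\zeta_S]_*.
\end{equation}
So Theorem \ref{thm:main} says that marked immersions and prim $\Sig r$-maps are the same up to cobordism.

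The idea of the proof is the following. Describe the immersed manifold by an equation $F=0$, and let $t$ be the coordinate on $\R$. The forbidden singularities of the projection occur where $\partial_tF,\dots,\partial_t^{r+1}F$ all vanish. Given a marking, replace $F$ by
$$
F+c_1(Nt)s_1+\dots+c_{r+1}(Nt)s_{r+1},
$$
where $c$ is a small closed curve in $\R^{r+1}$ whose first $r+1$ derivatives are everywhere independent. Since $c$ is small, the zero set changes only by a cobordism. For large $N$ the $t$-derivatives are dominated by those of $c(Nt)$, and so they cannot all vanish at the same point.

\section{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:structure}}\label{section:proofs}

Let $Q$ be either $P$ or $P\times[0,1]$. Denote by $t$ the last coordinate on $Q\times\R$ and by $\up$ the vertical vector field $\partial/\partial t$.

\begin{definition}
An \emph{equation} of an immersion $g:M\looparrowright Q\times\R$ consists of an extension of $g$ to a local diffeomorphism $U\to Q\times\R$, a vector bundle $E\to U$ induced from $\gamma$, and a section $F$ of $E$ transverse to zero. We require that $M=F^{-1}(0)$ and that the isomorphism $dF:\nu_g\to E|_M$ respect the maps to $\gamma$.
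\end{definition}

Every immersion has an equation: take for $U$ a tubular neighbourhood in $\nu_g$, for $E$ the pullback of $\nu_g$, and for $F$ the tautological section. We identify $\nu_g$ with $E|_M$ by $dF$, and we lift $t$ and $\up$ to $U$. Choose a metric and a connection on $E$ and let $D$ be the covariant derivative along $\up$. For any section $G$ of $E$ put
$$
JG=(DG,D^2G,\dots,D^{r+1}G).
$$
Call $G$ \emph{regular} if $(G,DG,\dots,D^jG)$ is transverse to the zero section of $(j+1)E$ for each $j=0,\dots,r$. This is transversality of the $r$-jet of $G$ to certain subbundles of the jet bundle, so regular sections are dense by Thom's transversality theorem.

\begin{lemma}\label{lemma:equation}
Let $F$ be an equation of $g$ and let $f=pr\circ g$.
\begin{enumerate}[a)]
\item $f$ is a $\Sig r$-map if and only if $F$ is regular and $JF$ has no zero on $M$.
\item In this case the homotopy class of the marking $JF|_M$ depends only on $g$.
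\end{enumerate}
\end{lemma}

\begin{proof}
On $M$ the section $DF=dF(\up)$ is the class of $\up$ in $\nu_g$, so its zeros are the singular points of $f$. At such a point $\up$ is tangent to $M$. Hence there are coordinates $(w,z)$ on $Q$, with $z\in\R^{k+1}$, in which $M$ is locally a graph $z=\varphi(w,t)$, and then $f$ has the form \eqref{eq:form}. Trivialize $E$ near this point by a frame that is parallel along $\up$, so that $D=\partial_t$. By Hadamard's lemma
$$
F=A\cdot(\varphi(w,t)-z)
$$
for an invertible matrix-valued function $A$. By the Leibniz rule $(F,DF,\dots,D^jF)$ is obtained from $(\varphi-z,\partial_t\varphi,\dots,\partial_t^j\varphi)$ by a block triangular matrix with diagonal blocks $A$. Thus at a point of $M$ it vanishes, or vanishes transversally, exactly when $(\partial_t\varphi,\dots,\partial_t^j\varphi)$ does. This proves a).

At a $\Sigma^{1_j,0}$-point the first nonzero entry of $JF$ is $D^{j+1}F=A\,\partial_t^{j+1}\varphi$. Since $dF=A\,d(\varphi-z)$ on $M$, this is the normal vector on which $d(\varphi-z)$ takes the value $\partial_t^{j+1}\varphi$. So at every point of $M$ the position and the value of the first nonzero entry of $JF$ are determined by $g$. The segment joining any two markings of this form therefore consists of markings, which proves b).
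\end{proof}

For a curve $c=(c_1,\dots,c_{r+1}):\R\to\R^{r+1}$ let $W_c$ be the square matrix with rows $c',c'',\dots,c^{(r+1)}$. For a section $s$ of $(r+1)E$ write $c\cdot s=\sum_i c_is_i$, so that $W_c\,s=(c'\cdot s,\dots,c^{(r+1)}\cdot s)$.

\begin{lemma}\label{lemma:curve}
If $r\geq1$, then every neighbourhood of $0\in\R^{r+1}$ contains a smooth periodic curve $c$ such that $W_c$ is everywhere invertible, $c(0)=0$ and $W_c(0)=I$.
\end{lemma}

Such a curve is written down in the Appendix. The next lemma contains the only estimate on derivatives of sections that we need.

\begin{lemma}\label{lemma:corrugation}
Let $c$ be as in Lemma \ref{lemma:curve}. Near a compact set $K\subset U$ let $G$ be a section of $E$, let $s$ be a nowhere zero section of $(r+1)E$, and let $u$ be a function with $du(\up)=1$, all of them smooth. Then for large $N$ the section $J\big(G+c(Nu)\cdot s\big)$ has no zero on $K$, and it is homotopic to $s$ through sections with no zero on $K$.
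\end{lemma}

\begin{proof}
The derivatives of $c$ are bounded, so the Leibniz rule gives
$$
N^{-j}D^j\big(G+c(Nu)\cdot s\big)=c^{(j)}(Nu)\cdot s+O(1/N),\qquad j=1,\dots,r+1,
$$
uniformly on $K$. The main terms form the vector $W_c(Nu)\,s$. As $W_c^{-1}$ is periodic, the length of this vector has a positive lower bound on $K$ that does not depend on $N$. This proves the first statement. For the homotopy, first rescale the $j$th entry by $N^{-j}$, then shrink the error terms linearly to $0$, and finally use $W_c(\tau Nu)\,s$ with $\tau$ going from $1$ to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $r=0$ there are no singularities, and the theorem is a restatement of \eqref{eq:wells}. Indeed, the tautological unit section splits $\zeta_S$ as $\xi\oplus\varepsilon^1$, with $\xi$ of rank $k>0$, so $\Omega\Gamma T\zeta_S=\Omega\Gamma ST\xi=\Gamma T\xi$. A prim $\Sig 0$-map is an immersion $f$ with a fibrewise isomorphism $\nu_f\oplus\varepsilon^1\to\gamma$, and up to homotopy the latter is the same as a fibrewise isomorphism $\nu_f\to\xi$. Hence $\Prim 0(P)=\Imm^\xi(P)\cong[\dot P,\Gamma T\xi]_*$.

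Now let $r\geq1$. Define
$$
\theta:\Prim r(P)\to\Imm^{\zeta_S}(P\times\R),\qquad \theta[f]=[g,JF|_M],
$$
where $g$ is a lift of $f$ and $F$ is an equation of $g$. Lemma \ref{lemma:equation}, applied also to cobordisms, shows that $\theta$ is well defined. It is clearly additive. It is natural, because a transverse map $P'\to P$ pulls back an equation to an equation and $J$ commutes with this pullback. By \eqref{eq:marked} it remains to prove that $\theta$ is bijective.

Both halves of the argument use the following setting. Let $(g,s)$ be a marked immersion of a compact manifold $M$ into $Q\times\R$, with equation $F$. Extend $s$ to a section of $(r+1)E$ and shrink $U$ so that $s$ has no zero. Choose a compact neighbourhood $K$ of $M$ in $U$ and a number $\rho>0$ such that $|F|>\rho$ on the frontier of $K$. Call a section $G$ of $E$ of class $C^{r+1}$, defined near $K$, \emph{good} if
$$
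|G-F|<\rho\quad\text{and}\quad JG\neq0\qquad\text{everywhere on }K.
$$
This condition is $C^{r+1}$-open, so a good section can be approximated by a smooth regular good section $H$. The zeros of $H$ in $K$ form a compact manifold in the interior of $K$. Thus the restriction of $H$ to this interior is the equation of an immersion $g_H$, and by Lemma \ref{lemma:equation} the projection $f_H=pr\circ g_H$ is a prim $\Sig r$-map.

\medskip
{\it Surjectivity.} Let $Q=P$ and let $(g,s)$ be any marked immersion. Choose the curve $c$ so small that $\max|c|\cdot\max_K|s|<\rho$. By Lemma \ref{lemma:corrugation}, for large $N$ the section
$$
G=F+c(Nt)\cdot s
$$
is good, and $JG$ is homotopic to $s$ through sections with no zero on $K$. The same then holds for a close regular approximation $H$ of $G$.

The linear homotopy from $F$ to $H$ has no zero on the frontier of $K$. Make it stationary near its ends, and transverse to zero by a small perturbation away from the ends. Its zero set in $K\times[0,1]$ is then a cobordism from $g$ to $g_H$, immersed in $P\times[0,1]\times\R$ with normal bundle $E$. The homotopy from $s$ to $JH$ restricts to a marking of this cobordism. Hence $[g,s]=\theta[f_H]$.

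\medskip
{\it Injectivity.} Suppose that $\theta[f_0]=\theta[f_1]$. Let $Q=P\times[0,1]$, let $(g,s)$ be a cobordism between the marked lifts of $f_0$ and $f_1$, and take an equation $F$ of $g$ that is a product near the ends. By Lemma \ref{lemma:equation} we may arrange, when extending $s$, that $s=JF$ and $F$ is regular on the part of $U$ lying over an open neighbourhood $C$ of $\{0,1\}$ in $[0,1]$.

It is enough to find a good section $G$ that equals $F$ near the ends. Indeed, by the relative form of the transversality theorem its regular approximation $H$ can then also be taken equal to $F$ near the ends, and $f_H$ is a prim $\Sig r$-cobordism from $f_0$ to $f_1$.

We shall corrugate only above a certain level, and lift this level over the top of $K$ as we approach the ends. Choose a smooth function $\lambda$ on $[0,1]$, regarded also as a function on $U$, such that $u=t-\lambda$ is negative on $K$ over $\{0,1\}$ and positive on $K$ over $[0,1]\setminus C$. Then $du(\up)=1$, and near $K$ we have
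\begin{equation}\label{eq:below}
s=JF\qquad\text{wherever }u\leq0.
\end{equation}

First we freeze $F$ and $s$ just above the level $u=0$. For $\delta>0$ choose a smooth function $\alpha$ on $[0,\infty)$ with
$$
0\leq\alpha(u)\leq u,\qquad \alpha(u)=0\ \text{ for }u\leq\delta,\qquad\alpha(u)=u\ \text{ for }u\geq2\delta.
$$
Parametrize each trajectory of $\up$ by $u$, identify the fibres of $E$ along it by parallel transport, and for $u\geq0$ put
$$
\bar F(u)=F(\alpha(u)),\qquad\bar s(u)=s(\alpha(u)).
$$
Here the argument is moved down by at most $2\delta$. Hence for small $\delta$ these sections are defined and smooth on the part $u\geq0$ of a neighbourhood of $K$, and there $\bar s\neq0$ and $|\bar F-F|<\rho/2$.

Next choose $c$ so small that $\max|c|\cdot|\bar s|<\rho/2$ on $K\cap\{u\geq0\}$. Take $N\geq1$ as given by Lemma \ref{lemma:corrugation} for $\bar F$, $\bar s$ and the compact set $K\cap\{u\geq\delta\}$. Finally choose a smooth function $\beta$ on $[0,\infty)$ with
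$$
\beta'>0,\qquad\beta(u)=u\ \text{ near }0,\qquad\beta(u)=Nu\ \text{ for }u\geq\delta,
$$
and define
$$
G=\begin{cases}
F&\text{where }u\leq0,\\
\bar F+c(\beta(u))\cdot\bar s&\text{where }u\geq0.
\end{cases}
$$
Then $G=F$ near the ends and $|G-F|<\rho$ on $K$. We check that $JG\neq0$ on $K$.
\begin{itemize}
\item For $u\leq0$ we have $JG=s\neq0$ by \eqref{eq:below}.
\item For $0\leq u\leq\delta$ we have $D\bar F=0$ and $D\bar s=0$, so $JG=W_{c\circ\beta}(u)\,\bar s$. By the chain rule $W_{c\circ\beta}(u)$ is $W_c(\beta(u))$ multiplied by a triangular matrix with diagonal entries $\beta'(u)^j$, $j=1,\dots,r+1$. It is thus invertible, and $JG\neq0$.
\item For $u\geq\delta$ we have $JG\neq0$ by the choice of $N$.
\end{itemize}
It remains to see that the two pieces fit. Since $c(0)=0$ and $W_{c\circ\beta}(0)=I$, on the hypersurface $u=0$ the second formula gives $G=F$ and $JG=s$, and $s=JF$ there by \eqref{eq:below}. So the two smooth pieces agree to order $r+1$ in the direction $\up$, which is transverse to this hypersurface. Therefore $G$ is of class $C^{r+1}$, and it is the required good section.
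\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
This deduction is essentially that of \cite{SzT}. Pull $\gamma$ back to the disc bundle of $(r+1)\gamma$. The resulting Thom space is homotopy equivalent to $T\gamma$ and contains $T\zeta_S$, with quotient $T((r+2)\gamma)$. We get a cofibration
$$
T\zeta_S\to T\gamma\xrightarrow{\ i\ }T((r+2)\gamma),
$$
in which $i$ comes from the inclusion of a summand. The functor $\Omega\Gamma$ turns it into a fibration, and extending that one step to the left gives a).

Let $\gamma$ be oriented, with Euler class $e$. Under the Thom isomorphisms $i^*$ is multiplication by $e^{r+1}$ in the polynomial ring $H^*(BSO(k+1);\Q)$. For odd $k$ we have $e\neq0$, so $i^*$ is injective, and for even $k$ we have $e=0$. On rational homology, which is rational stable homotopy, $i_*$ is accordingly surjective or zero. The homotopy exact sequence now shows that the two sides of b), respectively c), have isomorphic rational homotopy groups. This suffices, as infinite loop spaces are rationally products of Eilenberg--MacLane spaces.
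\end{proof}

\section{Appendix: The closed curve of Lemma \ref{lemma:curve}}

Let $z:\R\to\R^{r+1}$ have the coordinates $\cos lu$, $\sin lu$ for the integers $1\leq l\leq(r+1)/2$, preceded by the constant $1$ if $r$ is even. These functions form a fundamental system of a linear differential equation of order $r+1$ with constant coefficients, so $z,z',\dots,z^{(r)}$ are everywhere independent. As $r\geq1$, we can let $R(u)$ be the rotation by the angle $u$ in the first two coordinates. For an integer $L\geq2$ put
$$
y(u)=R(u)\,z(Lu),\qquad c(u)=\int_0^uy(v)\,dv.
$$
The coordinates of $y$ are trigonometric polynomials with frequencies among $1$, $L\pm1$ and $lL$. They have no constant term, so $c$ is periodic. Moreover
$$
L^{-j}y^{(j)}(u)=R(u)\,z^{(j)}(Lu)+O(1/L),\qquad j=0,\dots,r,
$$
uniformly in $u$, so $W_c$ is everywhere invertible if $L$ is large. Composing $c$ with a linear automorphism of $\R^{r+1}$ we achieve $W_c(0)=I$. Finally, replacing each $c_i(u)$ by $\eta^ic_i(u/\eta)$ preserves all these properties, and makes the curve arbitrarily small as $\eta\to0$. \qed

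\end{document}
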